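\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Full dimensional KAM tori by one contraction]{A short proof of the existence of full dimensional KAM tori for a nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{\mathopen{|\!|\!|}#1\mathclose{|\!|\!|}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cong, Mi, Shi and Wu on the equation
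\[
\ii u_t-u_{xx}+V*u+\epsilon f(x)|u|^4u=0,\qquad x\in\mathbb{T}=\mathbb{R}/2\pi\Z,
\]
with $f$ in a Gevrey class: for small $\epsilon$ and a suitable Fourier multiplier $V*$, there is a linearly stable full dimensional invariant torus with prescribed Diophantine frequencies. We replace the KAM iteration by one quadratic differential equation for the Hamiltonian, a variant of Treschev's normalization flow, and solve it by the contraction principle. The small divisors enter through a single scalar inequality, and $V$ is read off from the solution.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns the quintic Schr\"odinger equation (NLS) on the circle,
\begin{equation}\label{nls}
\ii u_t-u_{xx}+V*u+\epsilon f(x)|u|^4u=0,\qquad x\in\mathbb{T}.
\end{equation}
The operator $V*$ multiplies the $n$-th Fourier coefficient by $V_n\in[-1,1]$, and $f$ is a real function with
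\begin{equation}\label{gevrey}
|\widehat f(n)|\le C_f\,e^{-\mu|n|^\theta},\qquad \mu>0,\quad 0<\theta<1.
\end{equation}
For $u=\sum_n q_ne^{\ii nx}$ the equation reads $\dot q_n=\ii\,\partial H/\partial\bar q_n$, where
\begin{equation}\label{ham}
\begin{gathered}
H=\sum_{n\in\Z}(n^2+V_n)|q_n|^2+\epsilon R,\\
R=\frac13\sum_{m\in\Z}\ \sum_{n_1-n_2+n_3-n_4+n_5-n_6=m}\widehat f(-m)\,
q_{n_1}\bar q_{n_2}q_{n_3}\bar q_{n_4}q_{n_5}\bar q_{n_6}.
\end{gathered}
\end{equation}
We look for an invariant torus on which every mode is excited.

KAM theory for PDEs began with tori of finite dimension, in the work of Kuksin \cite{K} and Wayne \cite{Wa}. Bourgain \cite{B96} and P\"oschel \cite{P} then reached almost periodic solutions whose amplitudes decay extremely fast. In \cite{B05} Bourgain treated all modes at once and obtained, for constant $f$, full dimensional tori with the Gevrey decay $e^{-r|n|^{1/2}}$. His key observation is that in a nearly resonant monomial the two highest modes either cancel or are controlled by the others. Cong, Liu, Shi and Yuan \cite{CLSY} allowed any exponent $\theta\in(0,1)$. Cong, Mi, Shi and Wu \cite{CMSW} allowed $f$ to depend on $x$, by including the momentum in the norm; theirs is the theorem reproved here. Slower decay is obtained in \cite{C,Wu}, and an obstruction at polynomial decay is described in \cite{TL}.

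Two other routes to Gevrey tori are known. Biasco, Massetti and Procesi \cite{BMP} reorganized Bourgain's scheme as a counterterm theorem in majorant norms, which covers nonlinearities analytic in $x$ and arbitrary actions in a Gevrey ball. Corsi, Gentile and Procesi \cite{CGP} control a perturbation series by a tree expansion. The proofs in \cite{B05,CLSY,CMSW,BMP} all compose infinitely many transformations. At each step they solve homological equations with a loss of regularity, estimate Lie series and correct the frequencies.

The proof below has no such steps. We deform the Hamiltonian continuously, in an auxiliary time $\tau$, by an equation
\[
\partial_\tau P=-\Lambda P+\{P,\mathcal SP\},
\]
where $\Lambda\ge0$ and $\mathcal S$ are diagonal operators of norm at most one. A small divisor is now only a slow damping rate. For a suitable weight depending on $\tau$, one scalar inequality (Lemma \ref{damp}) accounts both for the slow damping and for the derivative lost in the bracket. The equation is then solved on the whole half line by a single contraction. The terms that would shift the frequencies are required to vanish at $\tau=\infty$, and their initial values give $V$. So we never study the dependence on $V$ or on the frequencies, and we need no truncation and no inverse function theorem.

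We recall two definitions. Throughout, $\jp n=\max\{1,|n|\}$.

\begin{defn}
For $\rho>0$, $\HH_{\rho,\infty}$ is the Banach space of complex sequences $q=(q_n)_{n\in\Z}$ with norm $\|q\|_{\rho,\infty}=\sup_n|q_n|e^{\rho\jp n^\theta}$.
\end{defn}

\begin{defn}
A real vector $\omega=(\omega_n)_{n\in\Z}$ is Diophantine if, for some $\gamma>0$ and all finitely supported $l\in\Z^\Z\setminus\{0\}$,
\begin{equation}\label{dio}
\dist\Big(\sum_n l_n\omega_n,\Z\Big)\ge\gamma\prod_n\frac1{1+l_n^2\jp n^4}.
\end{equation}
\end{defn}

\begin{thm}[\cite{CMSW}, for $\mu>2r$]\label{main}
Let $r>0$ and $0<\theta<1$, let $f$ satisfy \eqref{gevrey} with $\mu>r$, and let $\omega$ be Diophantine with $\sup_n|\omega_n|<1$. If $|\epsilon|$ is small enough, there is $V\in[-1,1]^\Z$ for which \eqref{nls} has a full dimensional invariant torus $\mathcal E\subset\HH_{r,\infty}$ such that
\begin{itemize}
\item[(1)] $\frac12e^{-r\jp n^\theta}\le|q_n|\le2e^{-r\jp n^\theta}$ for all $q\in\mathcal E$ and $n\in\Z$;
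\item[(2)] the motion on $\mathcal E$ has the frequencies $(n^2+\omega_n)_{n\in\Z}$;
\item[(3)] $\mathcal E$ is linearly stable.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{CMSW}, assertion (3) stands for the existence of a normal form of order two around the torus. We construct such a normal form, see \eqref{nf} and \eqref{conj}, and also reduce the linearized equation to the constant coefficient system \eqref{lin}. Our $\jp n$ is written $|n|$ in \cite{CMSW}. One may equally use the ordinary absolute value in (1), since changing the weight of the mode $n=0$ affects only constants.
\end{rem}

\begin{rem}
The ingredients have the following sources. The flow is a modification of Treschev's normalization flow \cite{T}, an instance of his continuous averaging; Chernyshev \cite{Ch} has used that method to prove the Siegel--Brjuno theorem. The expansion in the quantities $J_n$ below, the use of different sizes for different powers of $J$, and the arithmetic of Section \ref{tech} come from \cite{B05}, as extended in \cite{CLSY,CMSW}. The majorant norm is modelled on \cite{BMP}, where $V$ is likewise a counterterm in the sense of Moser \cite{M}. The condition at infinity is the Lyapunov--Perron device. Gevrey weights depending on time, and $\ell^1$ Fourier norms integrated in time, are familiar from the Navier--Stokes equations \cite{FT,LL}. A different fixed point approach to finite dimensional KAM theory, by paradifferential calculus, is due to Alazard and Shao \cite{AS}. What we add is the boundary value problem \eqref{flow}--\eqref{bc} and the weight \eqref{weight} that makes it a contraction. No result of the papers cited is assumed.
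\end{rem}

\section{KAM flow}

\subsection{Notation and the norm of a Hamiltonian}
Constants $C$ depend only on $r,\theta,\mu,\gamma,C_f$. Put
\begin{gather*}
\sigma=\tfrac14\min\{r,\mu-r\},\qquad a_n=e^{-r\jp n^\theta},\qquad \Omega_n=n^2+\omega_n,\\
J_n=q_n\bar q_n-a_n^2,\qquad N=\sum_n\Omega_nq_n\bar q_n,\qquad
\mathcal T=\{q:|q_n|=a_n\text{ for all }n\}.
\end{gather*}
A \emph{monomial} is a finite formal product
\[
\M=\prod_nJ_n^{b_n}q_n^{k_n}\bar q_n^{k_n'}\qquad\text{with }|k|=|k'|,
\]
where $|k|=\sum_nk_n$. Its multiplicities, momentum and divisor are
\[
d_n=2b_n+k_n+k_n',\qquad m=\sum_n(k_n-k_n')n,\qquad\Delta=\sum_n(k_n-k_n')\Omega_n,
\]
and $\supp\M=\{n:d_n\ne0\}$. By \eqref{dio}, $\Delta\ne0$ if $k\ne k'$. We also set
\[
E_j=\sum_nd_n\jp n^\theta-2\jp j^\theta+2|m|^\theta,\qquad
\nu=\begin{cases}(3-|b|)_+&\text{if }k\ne k',\\(2-|b|)_+&\text{if }k=k'.\end{cases}
\]

Call $\M$ \emph{reduced} if $k_nk_n'=0$ for all $n$. The substitution $q_n\bar q_n=a_n^2+J_n$, which we call \emph{reduction}, turns any monomial into a combination of reduced ones. A \emph{Hamiltonian} is a formal series $G=\sum G_\M\M$ in nonconstant reduced monomials, in which conjugate monomials have conjugate coefficients. Constant terms are always discarded. The monomials of a Hamiltonian are of three types:
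\begin{itemize}
\item[(I)] those with $k\ne k'$ and $|b|\le2$, for which $\nu=3-|b|\ge1$;
\item[(II)] the monomials $J_n$, for which $\nu=1$;
\item[(III)] the monomials $J_nJ_j$ and those with $|b|\ge3$, for which $\nu=0$.
\end{itemize}
We shall remove type I by a change of variables and type II by the choice of $V$.

\begin{defn}
For $\tau\ge1$, $s\ge0$ and $j\in\Z$, the weight of a monomial is
\begin{equation}\label{weight}
W_j=\tau^{2\nu}\,2^{|b|+|k|+|k'|}\,e^{sE_j}\,a_j^{-2}\prod_na_n^{d_n},
\end{equation}
and we define
\[
[G]_j=\sum_\M d_jW_j|G_\M|,\qquad[G]_j^+=\sum_\M|d|\,d_jW_j|G_\M|,\qquad\|G\|=\sup_j\,[G]_j.
\]
\end{defn}

These expressions also make sense for series that are not reduced, and
\begin{equation}\label{red}
\text{reduction does not increase }[G]_j.
\end{equation}
Indeed, if $\M=q_n\bar q_n\M'$, then $a_n^2W_j(\M')\le\frac14W_j(\M)$ and $W_j(J_n\M')\le\frac12W_j(\M)$, and $d_j$ does not increase.

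Two choices of the parameters will be used. The fixed norm $\|\cdot\|_*$, with weights $W_j^*$, corresponds to $(\tau,s)=(1,\sigma)$. The moving norm $\|\cdot\|_\tau$, with weights $W_j(\tau)$ and seminorms $[\,\cdot\,]_{j,\tau}$, $[\,\cdot\,]^+_{j,\tau}$, corresponds to $(\tau,s(\tau))$, where
\[
s(\tau)=2\sigma+(\ln\tau)^{-\theta/4},\qquad\tau>1.
\]

\subsection{Derivation of the flow equation}
The vector field of $F$ is $X_F=(\ii\,\partial_{\bar q}F,-\ii\,\partial_qF)$, and
\[
\{G,F\}=dG(X_F)=\ii\sum_n\big(\partial_{q_n}G\,\partial_{\bar q_n}F-\partial_{\bar q_n}G\,\partial_{q_n}F\big).
\]
Brackets of formal series are computed termwise and then reduced. In particular $\{N,\M\}=-\ii\Delta\M$.

If $\partial_\tau K=\{K,F\}$, then $K(\tau,q)$ is constant along the solutions of $\partial_\tau q=-X_{F(\tau)}(q)$, so the Hamiltonians $K(\tau)$ are all symplectically conjugate. We take $K=N+P$ and $F=\mathcal SP$, where
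\[
\mathcal SP=\sum_{\text{type I}}\frac{\lambda}{\ii\Delta}P_\M\M,\qquad
\lambda=\lambda(\M)=\begin{cases}\min\{1,|\Delta|\}&\text{for type I},\\0&\text{otherwise}.\end{cases}
\]
Thus $|(\mathcal SP)_\M|\le|P_\M|$ and $\{N,\mathcal SP\}=-\Lambda P$, where $\Lambda P=\sum\lambda P_\M\M$. The equation becomes
\begin{equation}\label{flow}
\partial_\tau P=-\Lambda P+\{P,\mathcal SP\},\qquad\tau\ge\tau_0,
\end{equation}
understood coefficientwise in integrated form. With $R$ written in reduced form, we impose
\begin{equation}\label{bc}
P_\M(\tau_0)=\epsilon R_\M\quad\text{for types I and III},\qquad P_\M(\infty)=0\quad\text{for type II}.
\end{equation}

\subsection{The solvability of the linear equation}
The next lemma fixes $\tau_0$. It is the only place where the size of the divisors matters.

\begin{lem}\label{damp}
There is $\tau_0\ge2$, independent of $\epsilon$, such that $s(\tau_0)\le3\sigma$ and
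\begin{equation}\label{key}
\partial_\tau\ln W_j(\tau)+|d|\,\tau^{-2}\le\lambda
\end{equation}
for all $\tau\ge\tau_0$, all $\M$ of type I or III, and all $j\in\supp\M$.
\end{lem}

The proof is in the Appendix. Let $\mathcal X$ be the real Banach space of families $(P(\tau))_{\tau\ge\tau_0}$ of Hamiltonians with continuous coefficients and finite norm
\[
\tn P=\sup_j\sum_\M d_j\max\Big\{\sup_{\tau\ge\tau_0}W_j(\tau)|P_\M(\tau)|,\ \int_{\tau_0}^\infty\frac{|d|}{\tau^2}\,W_j(\tau)|P_\M(\tau)|\,d\tau\Big\}.
\]
By definition,
\begin{equation}\label{two}
\sup_{\tau\ge\tau_0}\|P(\tau)\|_\tau\le\tn P,\qquad
\sup_j\int_{\tau_0}^\infty\tau^{-2}[P(\tau)]^+_{j,\tau}\,d\tau\le\tn P.
\end{equation}

\begin{lem}\label{linear}
Let $G(\tau)$ be Hamiltonians with measurable coefficients. The equation $\partial_\tau P=-\Lambda P+G$ with the conditions \eqref{bc} has a unique solution, and
\[
\tn P\le|\epsilon|\,\|R\|_{\tau_0}+\sup_j\int_{\tau_0}^\infty[G(\tau)]_{j,\tau}\,d\tau,
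\]
provided the right side is finite.
\end{lem}

\begin{proof}
Fix $\M$ and $j\in\supp\M$, and write $p=P_\M$, $g=G_\M$, $W=W_j(\tau)$. For types I and III, $p$ solves $p'=-\lambda p+g$ with a given initial value. By \eqref{key},
\[
(W|p|)'+|d|\,\tau^{-2}W|p|\le W|g|\qquad\text{almost everywhere}.
\]
Hence both entries of the maximum in $\tn P$ are at most $W(\tau_0)|\epsilon R_\M|+\int_{\tau_0}^\infty W|g|$.

For $\M=J_j$ we have $p(\tau)=-\int_\tau^\infty g$, $W=2\tau^2$ and $|d|=2$. The first entry is at most $\int_{\tau_0}^\infty W|g|$, because $W$ increases. The second is $4\int_{\tau_0}^\infty|p|\le4\int_{\tau_0}^\infty\tau|g|\le\int_{\tau_0}^\infty W|g|$. Multiply by $d_j$ and sum over $\M$.
\end{proof}

\subsection{The quadratic term, the initial perturbation and the vector field}
We need three more estimates. None involves small divisors, and all are proved in the Appendix.

\begin{lem}[Poisson bracket]\label{bracket}
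Let $G,F$ be Hamiltonians, with $F$ containing only monomials of type I. For any parameters $\tau\ge1$, $s\ge0$ and any $j$,
\[
[\{G,F\}]_j\le\tau^{-2}\big([G]_j^+\,\|F\|+\|G\|\,[F]_j^+\big).
\]
\end{lem}

\begin{lem}\label{initial}
The perturbation in \eqref{ham} satisfies $\|R\|_{\tau_0}\le C$.
\end{lem}

To pass from series to functions we use two phase spaces, $\HH_{\rho,\infty}$ with $\rho\in\{r,r-\sigma\}$. The reason is that $X_N$ is bounded from the first into the second. We complexify them by regarding $q$ and $\bar q$ as independent, with the maximum of the two norms, and denote by $U_\rho(\eta)$ the open complex $\eta$-neighborhood of $\mathcal T$. Note that $U_r(\eta)\subset U_{r-\sigma}(\eta)$, and that $N$ is a continuous quadratic form on both spaces.

\begin{lem}\label{field}
Let $\rho\in\{r,r-\sigma\}$ and $\|G\|_*<\infty$. Then $G$ and $X_G$ are holomorphic on $U_\rho(1/2)$, where
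\[
|G|\le C\|G\|_*,\qquad\|X_G\|_{\rho,\infty}\le\|G\|_*.
\]
If also $\|F\|_*<\infty$, the formal bracket $\{N+G,F\}$ converges there to the function $d(N+G)(X_F)$, up to a constant.
\end{lem}

\section{Contraction and convergence}

\begin{lem}\label{fixed}
For small $|\epsilon|$, the problem \eqref{flow}--\eqref{bc} has a solution $P\in\mathcal X$ with $\tn P\le C|\epsilon|$.
\end{lem}

\begin{proof}
Let $P^0$ be given by Lemma \ref{linear} with $G=0$. Then $\tn{P^0}\le\delta:=|\epsilon|\,\|R\|_{\tau_0}$, and $\delta\le C|\epsilon|$ by Lemma \ref{initial}. For $P,Q\in\mathcal X$, let $B(P,Q)$ be given by Lemma \ref{linear} with $G=\{P,\mathcal SQ\}$ and zero boundary values. Lemma \ref{bracket} and \eqref{two} yield
\[
\tn{B(P,Q)}\le\sup_j\int_{\tau_0}^\infty\tau^{-2}\big([P]_{j,\tau}^+\|Q\|_\tau+\|P\|_\tau[Q]_{j,\tau}^+\big)\,d\tau\le2\,\tn P\,\tn Q.
\]
If $8\delta<1$, the map $P\mapsto P^0+B(P,P)$ therefore sends the ball $\tn P\le2\delta$ into itself, with Lipschitz constant $8\delta$. Its fixed point is the solution.
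\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $P$ from Lemma \ref{fixed} and put $F=\mathcal SP$.

\smallskip
\emph{The potential.} By \eqref{bc}, $P(\tau_0)-\epsilon R=\sum_nv_nJ_n$ with real $v_n$. The norm $\|\cdot\|_{\tau_0}$ of this series is $4\tau_0^2\sup_n|v_n|$, so $\sup_n|v_n|\le C|\epsilon|$. Set $V=\omega+v$. For small $\epsilon$ we have $V\in[-1,1]^\Z$, and $N+P(\tau_0)$ is the Hamiltonian $H$ of \eqref{ham}, up to a constant.

\smallskip
\emph{The limit Hamiltonian.} For $j\in\supp\M$, Lemma \ref{modes} below gives $E_j\ge0$ and $|d|\le2+CE_j$. Since $s(\tau)\ge2\sigma$, it follows that
\[
|d|\,\tau^{2\nu}W_j^*\le CW_j(\tau).
\]
So, with the fixed weights $W_j^*$, we have $[P]_j^+\le C|\epsilon|$ and $[F]_j^++[\Lambda P]_j\le C|\epsilon|\tau^{-2}$. By Lemma \ref{bracket} with parameters $(1,\sigma)$, the right side of \eqref{flow} has norm $\|\cdot\|_*$ at most $C|\epsilon|\tau^{-2}$. Hence $P$ and $F$ are Lipschitz in $\tau$ for this norm, and $P(\tau)$ converges in it to some $P_\infty$ with $\|P_\infty\|_*\le C|\epsilon|$. Each coefficient of $P(\tau)$ is $O(\tau^{-2\nu})$, so only type III survives:
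\begin{equation}\label{nf}
H_\infty:=N+P_\infty=N+\frac12\sum_{n,j}A_{nj}J_nJ_j+\sum_{|b|\ge3}(P_\infty)_\M\M.
\end{equation}
Here $A$ is real and symmetric, and $\sum_j|A_{nj}|a_j^2\le\|P_\infty\|_*$ for all $n$, by \eqref{weight}.

\smallskip
\emph{The change of variables.} Let $\rho\in\{r,r-\sigma\}$. By Lemma \ref{field} and Cauchy's estimate, $X_{F(\tau)}$ and its differential are continuous in $\tau$ and bounded by $C|\epsilon|\tau^{-2}$ on $U_\rho(1/3)$. This bound is integrable, so for $z\in U_\rho(1/4)$ Picard's method solves
\[
\Phi_\tau(z)=z+\int_\tau^\infty X_{F(\tau')}\big(\Phi_{\tau'}(z)\big)\,d\tau',\qquad\tau\ge\tau_0.
\]
The maps $\Phi_\tau$ are holomorphic, preserve real points, and satisfy
\begin{equation}\label{close}
\|\Phi_\tau(z)-z\|_{\rho,\infty}+\|D\Phi_\tau(z)-I\|_{(\rho,\infty)\to(\rho,\infty)}\le C|\epsilon|/\tau.
\end{equation}
By uniqueness, the maps obtained for the two values of $\rho$ agree on $U_r(1/4)$. By \eqref{close} they are injective on $U_\rho(1/5)$: two points with the same image are $C|\epsilon|$-close, so the segment joining them lies in $U_\rho(1/4)$.

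The form $\varpi(g,h)=\ii\sum_n(\bar g_nh_n-g_n\bar h_n)$ is continuous and nondegenerate on both spaces, and $\varpi(X_G,h)=dG(h)$. Because $d^2F$ is symmetric, $\varpi(D\Phi_\tau g,D\Phi_\tau h)$ does not depend on $\tau$. Letting $\tau\to\infty$ shows that $\Phi_\tau$ preserves $\varpi$.

By \eqref{flow} and Lemma \ref{field}, after a function of $\tau$ alone is added to it, $K=N+P$ is a $C^1$ function of $(\tau,q)$ with $\partial_\tau K=dK(X_F)$. Hence $K(\tau,\Phi_\tau(z))-K(\tau,\Phi_\tau(z'))$ does not depend on $\tau$. Comparing $\tau=\tau_0$ with $\tau\to\infty$, we find for $\Phi=\Phi_{\tau_0}$ that
\begin{equation}\label{conj}
H\circ\Phi=H_\infty+\mathrm{const}\qquad\text{on }U_{r-\sigma}(1/4).
\end{equation}

\smallskip
\emph{The torus.} Let $z\in U_r(1/4)$. The vectors $X_{H_\infty}(z)$ and $X_H(\Phi(z))$ lie in the larger space $\HH_{r-\sigma,\infty}$. For every $h$ in that space, \eqref{conj} gives
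\[
\varpi(D\Phi\,X_{H_\infty},D\Phi\,h)=dH_\infty(h)=dH(D\Phi\,h)=\varpi(X_H\circ\Phi,D\Phi\,h).
\]
Since $D\Phi(z)$ is invertible,
\begin{equation}\label{fields}
X_H\circ\Phi=D\Phi\,X_{H_\infty}\qquad\text{on }U_r(1/4).
\end{equation}
By \eqref{nf}, $X_{P_\infty}$ vanishes on $\mathcal T$. For $z(0)\in\mathcal T$, the curve $z_n(t)=e^{\ii\Omega_nt}z_n(0)$ stays in $\mathcal T$, is smooth in $\HH_{r-\sigma,\infty}$, and solves $\dot z=X_{H_\infty}(z)$. By \eqref{fields}, $\Phi(z(t))$ is a classical solution of \eqref{nls}. Thus $\mathcal E=\Phi(\mathcal T)$ is an embedded invariant torus of full dimension with frequencies $\Omega$, which is (2). On $\mathcal E$, \eqref{close} with $\rho=r$ gives $\big||q_n|-a_n\big|\le C|\epsilon|a_n$, which implies (1).

\smallskip
\emph{Linear stability.} Let $\zeta(t)$ be a curve in $\HH_{r,\infty}$ that is $C^1$ in $\HH_{r-\sigma,\infty}$, and let $\xi=D\Phi(z(t))\zeta$. By \eqref{close}, this substitution and its inverse are bounded on both spaces, uniformly in $t$. Differentiating \eqref{fields} gives
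\[
\dot\xi-DX_H(\Phi(z))\,\xi=D\Phi(z)\big(\dot\zeta-DX_{H_\infty}(z)\,\zeta\big),
\]
so the two linearized equations are conjugate. The last sum in \eqref{nf} does not contribute to $DX_{H_\infty}$ on $\mathcal T$. Write $\zeta_n=z_n(t)(y_n+\ii\varphi_n)$ with real $y,\varphi\in\ell^\infty$, which is an isometric change of variables. The linearized equation becomes
\begin{equation}\label{lin}
\dot y_n=0,\qquad\dot\varphi_n=2\sum_jA_{nj}a_j^2\,y_j.
\end{equation}
Its generator is constant, bounded and of square zero. The variations of the actions are constant, those of the angles grow at most linearly, and all Lyapunov exponents vanish. This proves (3).
\end{proof}

\section{Appendix}

\subsection{Technical lemmas}\label{tech}
Concavity gives
\begin{equation}\label{concave}
(x+y)^\theta\le x^\theta+\theta x^{\theta-1}y\le x^\theta+\theta y^\theta\qquad(x\ge y>0).
\end{equation}
A nonconstant monomial has even degree $|d|\ge2$. List its modes as $n_1,\dots,n_{|d|}$, with $n$ repeated $d_n$ times and $|n_1|\ge|n_2|\ge\cdots$, and put
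\[
T=\sum_{i\ge3}\jp{n_i}^\theta+|m|^\theta.
\]

\begin{lem}\label{modes}
For every nonconstant monomial and every $j\in\supp\M$,
\[
E_j\ge(1-\theta)T,\qquad|d|\le T+2.
\]
For types I and III, moreover, $T\ge1$, so that $|d|\le3T\le CE_j$.
\end{lem}

\begin{proof}
Since $m=\sum_i\pm n_i$ for suitable signs, $\jp{n_1}\le\sum_{i\ge2}\jp{n_i}+|m|$. Subadditivity of $x^\theta$ and repeated use of \eqref{concave} give
\[
\jp j^\theta\le\jp{n_1}^\theta\le\jp{n_2}^\theta+\theta\sum_{i\ge3}\jp{n_i}^\theta+|m|^\theta.
\]
Hence $E_j\ge(1-\theta)\sum_{i\ge3}\jp{n_i}^\theta+|m|^\theta$. The bound $|d|\le T+2$ is clear. If $T<1$, then $|d|=2$ and $m=0$, and the only such reduced monomials are the $J_n$.
\end{proof}

\begin{lem}\label{divisor}
For $\M$ of type I and $j\in\supp\M$, one has $\lambda\ge\exp\big(-CE_j^{2/(2+\theta)}\big)$.
\end{lem}

\begin{proof}
By Lemma \ref{modes}, it suffices to prove this with $T$ in place of $E_j$. Deleting the factors $J_n$ preserves $\Delta$ and $m$ and does not increase $T$. So assume $b=0$, and also $|\Delta|<1$. Let $\kappa_i=1$ or $-1$ according as $n_i$ comes from a factor $q$ or $\bar q$. Then $\sum_i\kappa_in_i=m$ and $|\sum_i\kappa_in_i^2|\le1+|d|\le4T$. Therefore
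\[
|\kappa_1n_1^2+\kappa_2n_2^2|\le4T+T^{2/\theta}\le5T^{2/\theta},\qquad|\kappa_1n_1+\kappa_2n_2|\le T^{1/\theta}.
\]
The first left side is at least $|n_1|$, unless $\kappa_2=-\kappa_1$ and $|n_2|=|n_1|$. In that case $n_2=-n_1$, because $\M$ is reduced, and the second left side is $2|n_1|$. In all cases $\jp{n_1}\le5T^{2/\theta}$. As $|d|\le3T$, for $l=k-k'$ each factor $1+l_n^2\jp n^4$ is at most $(2T)^C$.

Let $L=T^{1/(1+\theta)}\ge1$. The support of $l$ has at most $2L+1$ points with $|n|\le L$, and at most $2+TL^{-\theta}=2+L$ other points. Since $\Delta-\sum_nl_n\omega_n$ is an integer, \eqref{dio} gives $|\Delta|\ge\gamma(2T)^{-6CL}$. The claim follows because $1/(1+\theta)<2/(2+\theta)$.
\end{proof}

\subsection{Proof of Lemma \ref{damp}}
We have
\[
\partial_\tau\ln W_j(\tau)=\frac{2\nu}\tau-|s'|E_j,\qquad|s'|=\frac{\theta}{4\tau(\ln\tau)^{1+\theta/4}}.
\]
Below, ``large'' is uniform in $\M$ and $j$. Lemma \ref{modes} gives $|d|\tau^{-2}\le\frac12|s'|E_j$ for large $\tau$. It remains to show that
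\[
\frac{2\nu}\tau\le\lambda+\frac12|s'|E_j.
\]
This is clear if $\nu=0$ or $\frac12|s'|E_j\ge6/\tau$. Otherwise $\M$ is of type I and $E_j\le C(\ln\tau)^{1+\theta/4}$. Then Lemma \ref{divisor} gives
\[
\lambda\ge\exp\Big(-C(\ln\tau)^{\frac{4+\theta}{4+2\theta}}\Big)\ge\frac6\tau\ge\frac{2\nu}\tau
\]
for large $\tau$. Finally, $s(\tau)\le3\sigma$ for large $\tau$.\qed

\subsection{Proof of Lemma \ref{bracket}}
Up to antisymmetry, the only nonzero brackets between the factors of monomials are
\[
\{q_n,\bar q_n\}=\ii,\qquad\{q_n,J_n\}=\ii q_n,\qquad\{\bar q_n,J_n\}=-\ii\bar q_n.
\]
Let $\M^1$ occur in $G$ and $\M^2$ in $F$, and mark their data by the same superscripts. By Leibniz's rule, $\{\M^1,\M^2\}$ is a sum over $n$ of at most $d_n^1d_n^2$ terms $\pm\ii\M$. Each such $\M$, not yet reduced, has fewer factors than $\M^1\M^2$ and satisfies
\[
d_j=d_j^1+d_j^2-2\delta_{jn}\quad(j\in\Z),\qquad m=m^1+m^2,\qquad|b|\ge|b^1|+|b^2|-1.
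\]
The first two relations give $E_j(\M)\le E_j(\M^1)+E_n(\M^2)$. Since $|b^2|\le2$ and $\nu(\M^2)=3-|b^2|$, the third gives
\[
\nu(\M)\le(3-|b|)_+\le(2-|b^1|)_++(2-|b^2|)\le\nu(\M^1)+\nu(\M^2)-1.
\]
Consequently
\[
W_j(\M)\le\tau^{-2}W_j(\M^1)W_n(\M^2)=\tau^{-2}W_n(\M^1)W_j(\M^2).
\]
Using \eqref{red} and $d_j\le d_j^1+d_j^2$, we obtain
\begin{align*}
\tau^2[\{G,F\}]_j\le{}&\sum_{\M^1,\M^2,n}|G_{\M^1}||F_{\M^2}|\,d_n^1d_n^2\,d_j^1\,W_j(\M^1)W_n(\M^2)\\
&+\sum_{\M^1,\M^2,n}|G_{\M^1}||F_{\M^2}|\,d_n^1d_n^2\,d_j^2\,W_n(\M^1)W_j(\M^2).
\end{align*}
In the first line, the sum over $\M^2$ is $[F]_n\le\|F\|$, and then $\sum_nd_n^1=|d^1|$. So that line is at most $[G]_j^+\|F\|$. Symmetrically, the second is at most $\|G\|\,[F]_j^+$.\qed

\subsection{Proof of Lemma \ref{initial}}
Let $s=s(\tau_0)\le3\sigma$ and $c_n=e^{-(r-s)\jp n^\theta}$. By \eqref{concave},
\[
c_nc_{j-n}\le c_j\big(c_n^{1-\theta}+c_{j-n}^{1-\theta}\big),
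\]
so the convolution satisfies $c*c\le Cc$. Since $s\le\mu-r$, \eqref{gevrey} gives $|\widehat f(-m)|e^{2s|m|^\theta}\le Cc_m$. By \eqref{red}, we may estimate the series \eqref{ham} before reduction. Its general term contributes at most $Cd_jc_j^{-2}c_mc_{n_1}\cdots c_{n_6}$ to $[R]_{j,\tau_0}$, and $d_j$ counts the indices $i$ with $n_i=j$. As $c$ is even,
\[
[R]_{j,\tau_0}\le Cc_j^{-1}(c*c*c*c*c*c)_j\le C
\]
for every $j$.\qed

\subsection{Proof of Lemma \ref{field}}
Now let $c_n=e^{-\rho\jp n^\theta}\ge a_n$. On $U_\rho(1/2)$,
\begin{equation}\label{major}
|q_n|,\,|\bar q_n|\le2c_n,\qquad|J_n|\le a_nc_n+\tfrac14c_n^2\le2c_n^2.
\end{equation}
For $j\in\supp\M$ we have $E_j\ge0$ by Lemma \ref{modes}. Together with $0\le r-\rho\le\sigma$, this gives
\[
2^{|b|+|k|+|k'|}\prod_nc_n^{d_n}\le c_j^2W_j^*.
\]
Hence $|\M|\le c_j^2W_j^*$, and $|\partial_{q_j}\M|,\,|\partial_{\bar q_j}\M|\le c_jd_jW_j^*$. Summing over $\M$,
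\[
|G|\le\|G\|_*\sum_jc_j^2,\qquad|\partial_{q_j}G|,\,|\partial_{\bar q_j}G|\le c_j\|G\|_*,
\]
and each of these series converges absolutely and uniformly. So $G$ is holomorphic. The map $X_G$ is bounded in a weighted supremum norm and has holomorphic components, so it is holomorphic by Cauchy's estimates.

These bounds use only \eqref{major} and the moduli of the coefficients. Since $\sum_n(1+|\Omega_n|)c_n^2<\infty$, the termwise expansion of $d(N+G)(X_F)$ converges absolutely. It still does so after reduction, because $a_n^2+2c_n^2\le(2c_n)^2$. It can therefore be rearranged into the formal bracket plus a constant.\qed

\end{document}
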